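\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{esint}
\usepackage{hyperref}
\hypersetup{hidelinks}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\dive}{div}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\D}{\mathcal D}
\newcommand{\G}{\mathcal G}
\newcommand{\g}{\mathfrak g}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,d}

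\title{Uniform convergence of the Asymptotic Mean Value Laplacian\\
on sub-Riemannian manifolds of step three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On an equiregular sub-Riemannian manifold with a smooth positive measure
$\mu$, consider the operators
\[
 A_hf(x)=h^{-2}\fint_{B(x,h)}(f(q)-f(x))\dd\mu(q).
\]
Baudoin, Junn\'e and Tewodrose proved that they converge pointwise in step at
most two and left higher steps open. We settle step three, with a conclusion
that is new in step two as well: for $f$ of class $C^2$, the convergence is
locally uniform and the limit is a divergence-form operator with $C^1$
coefficients. The proof combines a square-root form of the Goh condition with
a cubic volume bound for the endpoints of curves that nearly satisfy that
condition. It also shows that the spherical Hausdorff measure has a $C^1$
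density in step at most three. In arbitrary step, we obtain the same
conclusions when the tangent group is a jet group, and pointwise convergence
for every metric on the horizontal distribution of a Carnot group.
\end{abstract}

\tableofcontents

\section{Introduction}

In $\R^n$, the mean of a $C^2$ function $f$ on a ball of radius $h$ differs
from its value at the center by $h^2\Delta f/(2(n+2))+o(h^2)$. Only a distance
and a measure are needed to form this difference. On a sub-Riemannian manifold
$(M,\D,g)$ with distance $d$ and a smooth positive measure $\mu$, one is thus
led to
\begin{equation}\label{eq:AMV}
 A_hf(x):=\frac1{h^2}\fint_{B(x,h)}\bigl(f(q)-f(x)\bigr)\dd\mu(q).
\end{equation}
The limit as $h\downarrow0$, when it exists, is the Asymptotic Mean Value (AMV)
Laplacian of $f$.

Suppose that the structure is equiregular. Let $\widehat B_x$ be the unit ball
of the tangent Carnot group at $x$, and let $\widehat\mu_x$ be the Haar measure
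induced by $\mu$. Given an orthonormal frame $X_1,\dots,X_k$ of $\D$ and the
corresponding horizontal coordinates $\xi_1,\dots,\xi_k$ on the tangent group,
put
\[
 \widehat V_x:=\widehat\mu_x(\widehat B_x),\qquad
 M_{ij}(x):=\int_{\widehat B_x}\xi_i\xi_j\dd\widehat\mu_x,\qquad
 M^\sharp(df):=\sum_{i,j=1}^kM_{ij}(X_jf)X_i .
\]
The function $\widehat V$ and the field $M^\sharp(df)$ are intrinsic
\cite[Lemma~2.9]{BJT}.

Baudoin, Junn\'e and Tewodrose \cite[Theorem~A]{BJT} proved that, in step at
most two, $A_hf$ converges pointwise and in $L^p_{\rm loc}$, $p<\infty$, for
$f\in C_c^\infty(M)$. They showed that $\widehat V$ and $M_{ij}$ are then
locally Lipschitz, and identified the drift of the limit almost everywhere.
Their argument gives neither locally uniform convergence nor continuity of the
drift \cite[Remark~3.2]{BJT}. It also stops at step two, because it relies on
Lipschitz stability and on subanalyticity of the squared distance
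\cite[Section~4.2]{BJT}. Both properties can fail in step three. Our main
result removes these restrictions up to that step.

\begin{theoremA}
Let $(M,\D,g)$ be a smooth equiregular sub-Riemannian manifold of step at most
three, and let $\mu$ be a smooth positive measure. Then $\widehat V$ and
$M_{ij}$ are of class $C^1$, and for every $f\in C^2(M)$,
\begin{equation}\label{eq:limit}
 A_hf\longrightarrow
 \mathcal A_\mu f:=\frac1{2\widehat V}\dive_\mu\bigl(M^\sharp(df)\bigr)
 \qquad\text{locally uniformly as }h\downarrow0 .
\end{equation}
\end{theoremA}

No assumption is made on abnormal minimizers, and the tangent group may vary
from point to point. The theorem covers all equiregular structures that are
medium-fat or have corank at most two, and all Engel and $(2,3,5)$ structures.
We also treat two classes in which the step is unbounded.

\begin{theoremB}
Let $(M,\D,g)$ be smooth and equiregular, of any step, and let $\mu$ be a
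smooth positive measure.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2em]
\item If the tangent Lie algebras are isomorphic, as graded algebras, to a
fixed jet algebra, for instance a model filiform algebra, then the conclusions
of Theorem~A hold. Together with Theorem~A, this covers every equiregular
manifold of dimension at most five.
\item If $\D$ is locally diffeomorphic to the horizontal distribution of a
Carnot group, with $g$ arbitrary, then for every $f\in C^2(M)$ the functions
$A_hf$ converge at every point and in $L^p_{\rm loc}$, $1\le p<\infty$.
\end{enumerate}
\end{theoremB}

We do not settle the case of a general structure of step four or more.

\subsection*{From near-Goh curves to moment expansions}

By \cite[Theorem~2.13]{BJT}, convergence of $A_h$ amounts to a first-order
expansion in $h$ of the horizontal first moments of the rescaled balls. We
obtain this expansion by differentiating the rescaled distance with respect to
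$h$ under an integral sign. The derivative is controlled by a Lagrange
multiplier, which is unbounded in general. Lemma~\ref{lem:Goh} shows that a
multiplier of size $\eps^{-2}$ forces the curve to satisfy the Goh condition up
to an error $O(\eps)$. The multipliers are therefore uniformly integrable as
soon as the endpoints of such curves occupy a volume $O(\eps^\alpha)$ with
$\alpha>2$. We call this the \emph{tube condition}. Section~\ref{sec:general}
proves that it implies the conclusions of Theorem~A in any step.

\subsection*{The case of step three}

Section~\ref{sec:three} establishes the tube condition with $\alpha=3$. The
Jacobi identity places the relevant endpoints in a semialgebraic set, on which
a Liouville form and two further functions are small. We then write the volume
form as a sum of products that each contain three small factors.
Section~\ref{sec:any} proves Theorem~B.

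\subsection*{Literature}

The AMV Laplacian and its symmetrized version are studied in
\cite{MT1,MT2,AKS}. The closest work is \cite{BJT}, from which we take the
reduction to moments and the symmetry argument that identifies the limit.
Rizzi and Rovelli \cite{RR} recently proved Lipschitz estimates for the
rescaled distances under an index condition on the abnormal minimizers of the
tangent cone. Their condition goes beyond step two, but it excludes the Engel
group, whose distance is not locally Lipschitz along the abnormal line.

Lemma~\ref{lem:Goh} is a quantitative version of the classical proof of the Goh
condition \cite[Chapter~20]{AS} and of Rifford's approximate Goh estimate
\cite[Proposition~3.7]{Rifford}; what we need from it is the exponent $1/2$.
Le Donne and Nalon \cite{LN} weighed the growth of a Lipschitz constant against
the Minkowski content of the abnormal set, in their work on sub-Finsler spheres
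in free groups of step two. In Carnot groups of step three, the endpoints of
abnormal minimizers are known to lie in a set of codimension at least one
\cite{LMOPV}, which is not enough here. Our volume bound is in the spirit of
Yomdin's quantitative Sard theorem \cite{YC}, and it uses an approximate form
of the isotropy of abnormal lifts, for which see \cite{BPR}.

\section{The tube condition and uniform convergence}\label{sec:general}

In this section the step $s$ is arbitrary.

\subsection{Rescaled distances and tangent balls}

Let $M$ be connected, of dimension $n$. On an open set $O$, fix a frame
$X_1,\dots,X_n$ adapted to the flag of $\D$, made of an orthonormal frame
$X_1,\dots,X_k$ of $\D$ and of iterated brackets of these fields. Let $w_a$ be
the weight of $X_a$, let $Q=\sum_aw_a$, and let
$\delta_r\xi=(r^{w_a}\xi_a)_a$. The classes $e_a$ of the vectors $X_a(x)$
identify the tangent Lie algebra $\g_x$ with $\R^n=V_1\oplus\dots\oplus V_s$.
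The layers and the Euclidean norm are independent of $x$, and the bracket
depends smoothly on $x$. The tangent group $G_x$ is identified with $\R^n$ by
exponential coordinates.

Put $\Phi_x(z)=\exp(\sum_az_aX_a)(x)$ and $\Phi_x^*\mu=J_x(z)\dd z$, so that
$\widehat\mu_x=J_x(0)\dd\xi$. For $h>0$, set
\begin{gather*}
 X_i^{x,h}=h(\delta_{1/h})_*(\Phi_x^{-1})_*X_i\quad(i\le k),\\
 d_{x,h}(\xi)=h^{-1}d\bigl(x,\Phi_x(\delta_h\xi)\bigr),\qquad
 B_{x,h}=\delta_{1/h}\Phi_x^{-1}(B(x,h)).
\end{gather*}
Let $d_{x,0}$ be the distance from the identity in $G_x$, and let
$B_{x,0}=\widehat B_x$. We use two standard facts on the nilpotent
approximation; see \cite{Bellaiche,ABB,DM} and
\cite[Section~2.2 and Proposition~3.6]{BJT}.
\begin{enumerate}[label=\textup{(N\arabic*)},leftmargin=3em]
\item The fields $X_i^{x,h}$ extend smoothly in $(x,h,\xi)$ to $h=0$, where
they are the left-invariant fields of $G_x$ generated by $e_1,\dots,e_k$.
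\item As $h\downarrow0$, $d_{x,h}(\xi)\to d_{x,0}(\xi)$ locally uniformly in
$(x,\xi)$. Thus $d_{x,h}(\xi)$ is jointly continuous up to $h=0$. For $x$ in a
compact set and $h$ small, the sets $B_{x,h}$ are uniformly bounded.
\end{enumerate}
The definitions, and the fact that inversion in $G_x$ is $\xi\mapsto-\xi$, give
\begin{equation}\label{eq:scaling}
 d_{x,h}(\delta_r\xi)=r\,d_{x,rh}(\xi),\qquad \widehat B_x=-\widehat B_x .
\end{equation}

Let $K\subset O$ be a closed ball in some chart, which we use to subtract
points of $K$. Our parameter set is the convex set $\Theta=K\times[0,h_0]$. We
write $\lambda=(x,h)$ for its elements, and $\lambda_x=(x,0)$. Let $\B$ be the
closed Euclidean unit ball of $\R^n$, and fix
$R>\sup_{x\in K,\xi\in\B}d_{x,0}(\xi)$. Norms of controls
$u\in L^2([0,1];\R^k)$ are $L^2$ norms unless otherwise indicated.

By (N1), (N2) and Gronwall's inequality, we can choose $h_0$ so small that, for
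all $\lambda\in\Theta$, we have $d_\lambda<R$ on $\B$ and the solutions of
\[
 \dot\gamma=\sum_iu_iX_i^\lambda(\gamma),\qquad\gamma(0)=0,\qquad\|u\|\le R+1,
\]
stay in a fixed compact subset of the domain of the rescaled charts. The
endpoint map $E_\lambda(u)=\gamma(1)$ is then smooth in $(\lambda,u)$ and
weakly sequentially continuous in $u$, and $\partial_\lambda E_\lambda(u)$ is
bounded. Constant-speed curves from $x$ of length less than $Rh$ rescale to
such solutions. Hence
\[
 F(\lambda,\xi):=\tfrac12d_\lambda(\xi)^2
 =\min\bigl\{\tfrac12\|u\|^2:\ \|u\|\le R,\ E_\lambda(u)=\xi\bigr\},
 \qquad\xi\in\B .
\]
Constants denoted by $c$ and $C$ are uniform in $\lambda\in\Theta$.

\subsection{The tube condition}

\begin{definition}[Near-Goh curves]
Let $\gamma$ be the curve in $G_x$ that starts at the identity and has control
$u$. Its \emph{Goh defect} is
\[
 \sigma_x(u):=\min_{p\in\g_x^*,\ |p|=1}\ \max_{0\le t\le1}\
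 \bigl\|(p\circ\Ad_{\gamma(t)})|_{V_1\oplus V_2}\bigr\| .
\]
We denote by $\G_x(R,\eps)$ the set of points at Euclidean distance at most
$\eps$ from the endpoint of such a curve with $\|u\|_{L^\infty}\le R$ and
$\sigma_x(u)\le\eps$.
\end{definition}

The defect vanishes exactly when the curve has an abnormal lift satisfying the
Goh condition. The sets $\G_x(R,\eps)$ are compact, by weak compactness of the
controls.

\begin{definition}[Tube condition]
The \emph{tube condition} holds on $K$ if for every $R>0$ there are $\alpha>2$
and $C$ such that
\[
 |\G_x(R,\eps)|\le C\eps^\alpha\qquad(x\in K,\ 0<\eps\le1).
\]
It holds on $M$ if every point is interior to a set $K$ on which it holds.
\end{definition}

\begin{theorem}[Tube criterion]\label{thm:criterion}
If the tube condition holds on $M$, then $\widehat V$ and $M_{ij}$ are of class
$C^1$ and \eqref{eq:limit} holds for every $f\in C^2(M)$.
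\end{theorem}

The proof occupies the next three subsections.

\subsection{Dependence of the distance on the parameters}

To avoid strictly abnormal minimizers, we penalize the endpoint constraint. For
$\kappa>0$ and $\xi\in\B$, let
\begin{equation}\label{eq:penalized}
 F^\kappa(\lambda,\xi):=\min_{\|u\|\le R}
 \Bigl(\tfrac12\|u\|^2+\tfrac\kappa2|E_\lambda(u)-\xi|^2\Bigr).
\end{equation}
By weak compactness, the minimum is attained and $F^\kappa\uparrow F$ pointwise
as $\kappa\to\infty$. Since $F^\kappa\le F<R^2/2$, every minimizer $u$
satisfies
\begin{equation}\label{eq:close}
 \|u\|<R,\qquad|E_\lambda(u)-\xi|\le R\kappa^{-1/2}.
\end{equation}
We call the covector $\bar p=\kappa\langle\xi-E_\lambda(u),\cdot\rangle$ the
\emph{multiplier} of $u$. The first and second variations give
\begin{equation}\label{eq:variations}
 \bar p\,D_uE_\lambda=\langle u,\cdot\rangle_{L^2},\qquad
 \bar p\,D_u^2E_\lambda(v,v)\le\|v\|^2\quad(v\in\ker D_uE_\lambda).
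\end{equation}
Let $p(t)$ be the adjoint covector along the trajectory $\gamma$ of $u$, with
$p(1)=\bar p$. Its norm is comparable to $|\bar p|$. The first relation in
\eqref{eq:variations} reads $u_i(t)=p(t)X_i^\lambda(\gamma(t))$. Therefore
$(\gamma,p)$ is a normal extremal, and $|u(t)|$ is a constant less than $R$.

The function $F^\kappa(\cdot,\xi)$ is a minimum of uniformly Lipschitz
functions, hence Lipschitz. Along a segment $\lambda(\tau)$ in $\Theta$, it is
touched from above by the functional in \eqref{eq:penalized} evaluated at a
minimizer. Thus, for almost every $\tau$,
\begin{equation}\label{eq:envelope}
 \frac d{d\tau}F^\kappa(\lambda(\tau),\xi)
 =-\bar p\,\partial_\lambda E_{\lambda(\tau)}(u)\,\dot\lambda ,
\end{equation}
where $u$ is any minimizer for $\lambda(\tau)$ and $\bar p$ is its multiplier.

\begin{lemma}[Multiplier bound]\label{lem:multiplier}
There are $c,C>0$ with the following property. Let $x\in K$, $0<\eps\le1$ and
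$\xi\in\B\setminus\G_x(R,\eps)$. If $|\lambda-\lambda_x|\le c\eps$ and
$\kappa\ge(c\eps)^{-2}$, then every minimizer of \eqref{eq:penalized} satisfies
$|\bar p|\le C\eps^{-2}$.
\end{lemma}

\begin{proof}
We may assume that $|\bar p|\ge1$. By the above and Lemma~\ref{lem:Goh},
\[
 |p(t)X_i^\lambda(\gamma(t))|\le R,\qquad
 |p(t)[X_i^\lambda,X_j^\lambda](\gamma(t))|\le C|\bar p|^{1/2}.
\]
Run the same control in $G_x$, and let $(\widehat\gamma,\widehat p)$ be the
trajectory and the adjoint covector with $\widehat p(0)=p(0)$. By (N1) and
Gronwall's inequality,
\[
 |\widehat\gamma-\gamma|\le Cc\eps,\qquad|\widehat p-p|\le Cc\eps|\bar p|.
\]
The fields for $\lambda$ and $\lambda_x$, and their first brackets, also differ
by at most $Cc\eps$. The value of $\widehat p(t)$ on the left-invariant field
generated by $Y\in\g_x$ is $p(0)(\Ad_{\widehat\gamma(t)}Y)$. The vectors $e_i$
and $[e_i,e_j]$, $i,j\le k$, span $V_1\oplus V_2$, uniformly in $x\in K$.
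Dividing by $|p(0)|$, and using \eqref{eq:close} for the second inequality, we
obtain
\[
 \sigma_x(u)\le C_1\bigl(|\bar p|^{-1/2}+c\eps\bigr),\qquad
 |\widehat\gamma(1)-\xi|\le C_1c\eps ,
\]
with $C_1$ independent of $c\le1$. Choose $c$ so that $C_1c\le1/2$. As
$\xi\notin\G_x(R,\eps)$, we must have $\sigma_x(u)>\eps$. Hence
$|\bar p|\le4C_1^2\eps^{-2}$.
\end{proof}

Let $\Exp:\g_x^*\to G_x$ be the sub-Riemannian exponential map at the identity,
and let $H(p)=\frac12\sum_{i\le k}p(e_i)^2$ be the energy of the corresponding
geodesic. The next lemma is a standard use of Sard's theorem; compare
\cite{RT}.

\begin{lemma}[Generic uniqueness]\label{lem:unique}
Fix $x$. For almost every $\xi$, the function $H$ is injective on
$\Exp^{-1}(\xi)$.
\end{lemma}

\begin{proof}
By Sard's theorem we need only consider regular values of $\Exp$. Cover the
regular points by countably many open sets $W_m$ on which $\Exp$ is a
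diffeomorphism, and put $S_m=H\circ(\Exp|_{W_m})^{-1}$. By the first relation
in \eqref{eq:variations}, which holds for every normal extremal, $dS_m(\xi)$ is
the terminal covector of the extremal that ends at $\xi$. Distinct extremals
ending at $\xi$ have distinct terminal covectors. If two of them have the same
energy, then $\xi$ belongs to one of the countably many hypersurfaces
$\{S_m=S_{m'},\ dS_m\ne dS_{m'}\}$.
\end{proof}

A function $\phi$ on $\Theta$ is \emph{strictly differentiable} at $\lambda_x$
if there is a linear form $\ell$ such that
\[
 \phi(\lambda)-\phi(\lambda')=\ell(\lambda-\lambda')+o(|\lambda-\lambda'|)
 \qquad\text{as }\lambda,\lambda'\to\lambda_x\text{ in }\Theta .
\]

\begin{proposition}[Integrable difference quotients]\label{prop:distance}
Assume the tube condition on $K$, and set
\[
 N_x(\xi):=\sup_{\lambda\in\Theta\setminus\{\lambda_x\}}
 \frac{|F(\lambda,\xi)-F(\lambda_x,\xi)|}{|\lambda-\lambda_x|}.
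\]
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2em]
\item There is $q>1$ such that $\sup_{x\in K}\|N_x\|_{L^q(\B)}<\infty$.
\item For every $x\in K$ and almost every $\xi\in\B$, the function
$F(\cdot,\xi)$ is strictly differentiable at $\lambda_x$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $\xi\in\B\setminus\G_x(R,\eps)$. If $|\lambda-\lambda_x|\le c\eps$,
integrate \eqref{eq:envelope} from $\lambda_x$ to $\lambda$, apply
Lemma~\ref{lem:multiplier}, and let $\kappa\to\infty$. This bounds the
difference quotient by $C\eps^{-2}$. If $|\lambda-\lambda_x|>c\eps$, the
quotient is at most $R^2/(c\eps)$. The function $N_x$ is lower semicontinuous,
and we have shown that
\[
 |\{\xi\in\B:N_x(\xi)>C\eps^{-2}\}|\le|\G_x(R,\eps)|\le C\eps^\alpha .
\]
Any $q\in(1,\alpha/2)$ will do.

(ii) Almost every $\xi\in\B$ lies outside $\G_x(R,\eps)$ for some $\eps>0$ and
satisfies the conclusion of Lemma~\ref{lem:unique}. Fix such a point. Let
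$\lambda_j\to\lambda_x$ and $\kappa_j\to\infty$, and let $u_j$ be corresponding
minimizers, with multipliers $\bar p_j$. By Lemma~\ref{lem:multiplier}, the
initial covectors $p_j(0)$ are bounded. If a subsequence tends to $p_*$, then
the associated normal extremals and their controls converge uniformly to those
of $p_*$ in $G_x$. By \eqref{eq:close}, $\Exp(p_*)=\xi$. Moreover,
\[
 H(p_*)=\lim\tfrac12\|u_j\|^2\le\lim F(\lambda_j,\xi)=F(\lambda_x,\xi),
\]
and equality must hold. By the choice of $\xi$, this determines $p_*$.

It follows that $-\bar p_j\,\partial_\lambda E_{\lambda_j}(u_j)$ converges to a
linear form $\ell$ that is independent of all choices. In other words, given
$\eta>0$, the form in \eqref{eq:envelope} is within $\eta$ of $\ell$ whenever
$\lambda$ is close to $\lambda_x$ and $\kappa$ is large. Integrating along a
segment and letting $\kappa\to\infty$ gives
\[
 |F(\lambda,\xi)-F(\lambda',\xi)-\ell(\lambda-\lambda')|\le\eta|\lambda-\lambda'|
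\]
for $\lambda,\lambda'$ near $\lambda_x$.
\end{proof}

\subsection{Expansion of the moments}

For a monomial $\psi$, put $I_\psi(x,h)=\int_{B_{x,h}}\psi(\xi)\dd\xi$.

\begin{proposition}[Moment expansion]\label{prop:moments}
Assume the tube condition on $K$. Then $I_\psi(\cdot,0)$ is of class $C^1$ in
the interior of $K$, and there is a continuous function $I'_\psi$ on $K$ such
that
\[
 I_\psi(x,h)=I_\psi(x,0)+hI_\psi'(x)+o(h)\qquad\text{uniformly on }K .
\]
\end{proposition}

\begin{proof}
\textbf{Step 1 (Polar coordinates).}
Let $S=\partial\B$. Writing $\xi=\delta_r\theta$ with $\theta\in S$, we have
$d\xi=r^{Q-1}dr\dd\varsigma(\theta)$ for a finite measure $\varsigma$ on $S$.
On $\Theta\times S$, the function $d_\lambda(\theta)$ lies between two positive
constants. Define $\widetilde N_x(\theta)$ as $N_x$ was defined, with
$d_\lambda(\theta)$ in place of $F$ and with $\lambda\in K\times[0,h_0/2]$. For
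$r\in[\frac12,1]$, \eqref{eq:scaling} gives
\[
 d_{y,t}(\theta)=r^{-1}d_{y,t/r}(\delta_r\theta)\qquad(y\in K,\ 0\le t\le h_0/2).
\]
Hence $\widetilde N_x(\theta)\le CN_x(\delta_r\theta)$, and strict
differentiability at $\lambda_x$ passes from $\delta_r\theta$ to $\theta$.
Proposition~\ref{prop:distance} and Fubini's theorem now show that
$\widetilde N_x$ is bounded in $L^q(\varsigma)$, uniformly in $x$. They also
show that, for each $x$, the function $\lambda\mapsto d_\lambda(\theta)$ is
strictly differentiable at $\lambda_x$ for $\varsigma$-almost every $\theta$.

Choose $r_1$ so large that $r_1d_\lambda\ge2$ on $S$ and that all the sets
$B_{x,h}$ lie in $\delta_{r_1}\B$. Let $\nu$ be the sum of $Q$ and the weighted
degree of $\psi$. For $r_1h\le h_0/2$,
\[
 I_\psi(x,h)=\int_S\psi(\theta)\varrho(x,h,\theta)\dd\varsigma(\theta),\qquad
 \varrho(x,h,\theta):=\int_0^{r_1}\mathbf 1_{\{r\,d_{x,rh}(\theta)<1\}}\,r^{\nu-1}dr .
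\]

\medskip\noindent\textbf{Step 2 (Expansion in $h$).}
Let $d^-$ and $d^+$ be the minimum and the maximum of $d_{x,t}(\theta)$ for
$0\le t\le r_1h$. Both $\varrho(x,h,\theta)$ and $\varrho(x,0,\theta)$ lie
between $(d^+)^{-\nu}/\nu$ and $(d^-)^{-\nu}/\nu$. Therefore
\begin{equation}\label{eq:domination}
 |\varrho(x,h,\theta)-\varrho(x,0,\theta)|\le Ch\widetilde N_x(\theta).
\end{equation}
Let $x_j\to x$ in $K$ and $h_j\downarrow0$. Fix a point $\theta$ of strict
differentiability at $\lambda_x$. Put $D_j=d_{x_j,0}(\theta)$ and
$D=d_{x,0}(\theta)$, and let $b$ be the derivative of $d_{x,h}(\theta)$ in $h$
at $0$. Uniformly for $r\le r_1$,
\[
 r\,d_{x_j,rh_j}(\theta)=rD_j+r^2h_jb+o(h_j).
\]
For large $j$, the function $rD_j+r^2h_jb$ has slope at least $D/2$ on
$[0,r_1]$. The set of integration in $\varrho(x_j,h_j,\theta)$ is thus squeezed
between two intervals that start at $0$ and have length
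$D_j^{-1}-h_jbD^{-3}+o(h_j)$. Consequently,
\[
 \frac{\varrho(x_j,h_j,\theta)-\varrho(x_j,0,\theta)}{h_j}
 \longrightarrow-bD^{-\nu-2}.
\]
By \eqref{eq:domination}, these quotients are bounded in $L^q(\varsigma)$.
Vitali's theorem gives
\[
 \frac{I_\psi(x_j,h_j)-I_\psi(x_j,0)}{h_j}\longrightarrow
 I'_\psi(x):=-\int_S\psi\,bD^{-\nu-2}\dd\varsigma .
\]
Since this holds along all sequences $x_j\to x$ and $h_j\downarrow0$, the
function $I_\psi'$ is continuous and the convergence is uniform on $K$.

\medskip\noindent\textbf{Step 3 (Regularity in $x$).}
We have $\varrho(x,0,\theta)=d_{x,0}(\theta)^{-\nu}/\nu$. Let $x$ be interior
to $K$, and let $L_\theta$ be the differential of $\varrho(\cdot,0,\theta)$ at
$x$, which exists for almost every $\theta$. If $x_j\neq y_j$ both tend to $x$,
then
\[
 \frac{\varrho(y_j,0,\theta)-\varrho(x_j,0,\theta)-L_\theta(y_j-x_j)}{|y_j-x_j|}
\]
tends to zero almost everywhere and is bounded in absolute value by
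$C(\widetilde N_{x_j}+\widetilde N_x)$. By Vitali's theorem, $I_\psi(\cdot,0)$
is strictly differentiable at $x$. A function that is strictly differentiable
at every point of an open set is of class $C^1$ there.
\end{proof}

\subsection{The limit operator}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Since $\widehat V_x=J_x(0)I_1(x,0)$ and $M_{ij}(x)=J_x(0)I_{\xi_i\xi_j}(x,0)$,
both functions are $C^1$. For the convergence we follow
\cite[Theorem~2.13 and Proposition~2.19]{BJT}, keeping track of uniformity.
Put
\[
 D_h(x)=h^{-Q}\mu(B(x,h))=\int_{B_{x,h}}J_x(\delta_h\xi)\dd\xi,\qquad
 \beta_j(x)=\partial_{z_j}\log J_x(0).
\]
Taylor's formula along the flow of $\sum_ah^{w_a}\xi_aX_a$, and Taylor's
formula for $J_x$, give
\begin{equation}\label{eq:Taylor}
\begin{split}
 f(\Phi_x(\delta_h\xi))-f(x)&=h\sum_{i\le k}\xi_iX_if(x)
 +h^2\sum_{w_a=2}\xi_aX_af(x)
 +\frac{h^2}2\sum_{i,j\le k}\xi_i\xi_jX_iX_jf(x)+o(h^2),\\
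 J_x(\delta_h\xi)&=J_x(0)\Bigl(1+h\sum_{j\le k}\beta_j(x)\xi_j+O(h^2)\Bigr),
\end{split}
\end{equation}
uniformly for $x\in K$ and bounded $\xi$. Multiply the two expansions and
integrate over $B_{x,h}$. By \eqref{eq:scaling}, $I_{\xi_a}(x,0)=0$ for every
$a$. Proposition~\ref{prop:moments} then shows that, uniformly on $K$,
$D_h\to\widehat V$ and
\begin{equation}\label{eq:nondivergence}
 D_hA_hf\longrightarrow\frac12\sum_{i,j}M_{ij}X_iX_jf+\sum_i\Gamma_iX_if,
 \qquad\Gamma_i(x):=J_x(0)I'_{\xi_i}(x)+\sum_jM_{ij}(x)\beta_j(x).
\end{equation}
The limit is continuous. To identify it, take a smooth function $\phi$
supported in the interior of $K$. For small $h$, the symmetry of $d$ gives
\[
 \int\phi\,D_hA_hf\dd\mu=-\frac1{2h^{Q+2}}\iint_{d(x,q)<h}
 (\phi(q)-\phi(x))(f(q)-f(x))\dd\mu(q)\dd\mu(x).
\]
By \eqref{eq:Taylor}, the right-hand side tends to
$-\frac12\int\sum M_{ij}X_i\phi\,X_jf\dd\mu$. The limit in
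\eqref{eq:nondivergence} therefore equals $\frac12\dive_\mu(M^\sharp(df))$ in
distributions. Both functions are continuous, so they agree everywhere.
\end{proof}

We record two consequences. The symmetrized operator of \cite{MT2,AKS} is
\[
 \widetilde A_hf(x):=\frac1{2h^2}\fint_{B(x,h)}\bigl(f(q)-f(x)\bigr)
 \Bigl(1+\frac{\mu(B(x,h))}{\mu(B(q,h))}\Bigr)\dd\mu(q).
\]

\begin{corollary}[Hausdorff measure and symmetrized operator]\label{cor:consequences}
Assume the tube condition on $M$. Then the $Q$-dimensional spherical Hausdorff
measure has a positive $C^1$ density with respect to $\mu$. Moreover, for
$f\in C^2(M)$,
\[
 \widetilde A_hf\longrightarrow
 \tfrac12\dive_\mu\bigl(\widehat V^{-1}M^\sharp(df)\bigr)
 \qquad\text{locally uniformly.}
\]
\end{corollary}

\begin{proof}
By \cite[Theorem~1]{ABB12}, the density is a constant multiple of
$1/\widehat V$. For the second assertion, Proposition~\ref{prop:moments} and
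\eqref{eq:Taylor} give $D_h=\widehat V+hW+o(h)$ locally uniformly, with $W$
continuous. As $\widehat V$ is $C^1$, for $q=\Phi_x(\delta_h\xi)$ we get
\[
 \frac12\Bigl(1+\frac{D_h(x)}{D_h(q)}\Bigr)
 =1-\frac h2\sum_{j\le k}\xi_jX_j\log\widehat V(x)+o(h).
\]
Hence $\widetilde A_hf$ tends locally uniformly to
$\mathcal A_\mu f-(2\widehat V)^{-1}\sum M_{ij}X_if\,X_j\log\widehat V$, which
is the stated expression.
\end{proof}

The density was known to be continuous on every equiregular manifold, smooth in
dimension at most four, and $C^3$ in corank one \cite{ABB12}. It was also known
to be $C^1$ for generic structures of step two and corank two \cite{BG}.

\section{The case of step at most three}\label{sec:three}

Theorem~A and Corollary~\ref{cor:consequences} in step at most three follow
from Theorem~\ref{thm:criterion} and the next result.

\begin{theorem}[Cubic tube estimate]\label{thm:cubic}
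If $s\le3$, then for all $K$ and $R$ there is $C$ such that
$|\G_x(R,\eps)|\le C\eps^3$ for $x\in K$ and $0<\eps\le1$.
\end{theorem}

The exponent is optimal: in the Engel group, $\G_x(R,\eps)$ contains the
$\eps$-neighborhood of a segment of the abnormal line in $\R^4$. The sets
$\G_x(R,\eps)$ are uniformly bounded, so only $\eps\le1/2$ matters. If $s\le2$,
every control has defect at least one, as one sees at $t=0$, and these sets are
empty. From now on $s=3$.

\subsection{Semialgebraic geometry}

We use three facts, found in \cite[Chapters~3, 6 and~7]{vdD}. A semialgebraic
surjection has a semialgebraic section. A semialgebraic function on a subset of
$\R^n$ is $C^2$ on an open subset of $\R^n$ whose complement in the domain is
negligible. The members of a semialgebraic family of sets have a bounded number
of connected components.

\begin{lemma}[Uniform area bound]\label{lem:area}
Let $Z\subset\R^N\times\R^n$ and $(g_1,\dots,g_n):Z\to\R^n$ be semialgebraic.
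There is $C$ such that, for every $\tau\in\R^N$ and every open set
$U\subset\R^n$ contained in the slice $Z_\tau$ on which the functions
$g_i(\tau,\cdot)$ are $C^1$,
\[
 \int_U|dg_1\wedge\dots\wedge dg_n|\le C\prod_{i=1}^n\sup_U|g_i| .
\]
\end{lemma}

\begin{proof}
A point of $U$ where the Jacobian is nonzero is isolated in its fiber, and is
thus a connected component of it. The number of such points in a fiber is
bounded independently of the fiber and of $\tau$. The area formula concludes
the proof.
\end{proof}

\subsection{Endpoints of near-Goh curves}

Write points of $\R^n$ as $(v,y,z)\in V_1\oplus V_2\oplus V_3$. Given a
bilinear map $\beta:V_1\times V_2\to V_3$ and $\pi\in V_3^*$, define the
seminorms
\[
 |a|_\pi:=\|\pi\beta(a,\cdot)\|\quad(a\in V_1),\qquad
 |b|_\pi:=\|\pi\beta(\cdot,b)\|\quad(b\in V_2).
\]
For $L\ge1$, let $\mathcal E_L(\beta,\eps)$ be the set of points $(v,y,z)$ for
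which there exist $\pi\in V_3^*$, $z'\in V_3$, $a_1,\dots,a_n\in V_1$ and
$b_1,\dots,b_n\in V_2$ such that
\begin{equation}\label{eq:model}
\begin{gathered}
 z=z'+\sum_{m=1}^n\beta(a_m,b_m),\qquad\|\pi\beta\|\ge1/L,\\
 |\pi|,\ |v|,\ |y|,\ |a_m|,\ |b_m|\le L,\qquad
 |v|_\pi,\ |y|_\pi,\ |a_m|_\pi,\ |b_m|_\pi,\ |z'|\le L\eps .
\end{gathered}
\end{equation}

\begin{lemma}[Semialgebraic envelope]\label{lem:envelope}
Let $\beta_x$ be the bracket $V_1\times V_2\to V_3$ of $\g_x$. There is $L$
such that $\|\beta_x\|\le L$ and
$\G_x(R,\eps)\subset\mathcal E_L(\beta_x,\eps)$ for all $x\in K$ and
$0<\eps\le1/2$.
\end{lemma}

\begin{proof}
Let $\gamma=(v,y,z)$ be a curve with control $u$, where
$\|u\|_{L^\infty}\le R$ and $\sigma_x(u)\le\eps$. Let $p$ be a unit covector
that realizes the defect, and put $\pi=p|_{V_3}$. At $t=0$ we find
$\|p|_{V_1\oplus V_2}\|\le\eps$, so $|\pi|\ge1/2$. Since $[V_1,V_2]=V_3$, we
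have $\|\pi\beta_x\|\ge c$ uniformly on $K$. For $b\in V_2$ and $a\in V_1$,
\[
 \Ad_\gamma b=b+[v,b],\qquad
 \Ad_\gamma a=a+[v,a]+[y,a]+\tfrac12[v,[v,a]].
\]
Applying $p$ to these two identities in turn gives
\begin{equation}\label{eq:small}
 |v(t)|_\pi\le2\eps,\qquad|y(t)|_\pi\le C\eps\qquad(0\le t\le1).
\end{equation}
The Jacobi identity $[a'',[a,a']]=[a,[a'',a']]-[a',[a'',a]]$ gives
\begin{equation}\label{eq:Jacobi}
 |[a,a']|_\pi\le C\bigl(|a|_\pi|a'|+|a|\,|a'|_\pi\bigr)\qquad(a,a'\in V_1).
\end{equation}
Call an element $a$ of $V_1$ or $V_2$ \emph{admissible} if $|a|\le C$ and
$|a|_\pi\le C\eps$, where $C$ may be enlarged finitely many times.

In exponential coordinates, $\dot v=u$, $\dot y=\frac12[v,u]$ and
$\dot z=\frac12[y,u]+\frac1{12}[v,[v,u]]$. An integration by parts yields
\begin{equation}\label{eq:z}
 z(1)=-\tfrac12[v(1),y(1)]+\tfrac13\int_v\omega ,
\end{equation}
where $\omega$ is the $V_3$-valued one-form on $V_1$ given by
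$\omega_w(a)=[w,[w,a]]$. By the Jacobi identity,
$d\omega_w(a,a')=3[w,[a,a']]$.

We collapse the curve $v$ to the origin one direction at a time. Choose an
orthonormal basis $f_1,\dots,f_k$ of $V_1$ that diagonalizes the quadratic form
$|\cdot|_\pi^2$, ordered so that $|f_1|_\pi\le\dots\le|f_k|_\pi$. Write
$v=\sum_iv_if_i$ and $v^l=\sum_{i\le l}v_if_i$. For $1\le l\le k$, consider the
strip
\[
 \Sigma(r,t)=v^{l-1}(t)+r\,v_l(t)f_l,\qquad(r,t)\in[0,1]^2 .
\]
Since $\Sigma(r,0)=0$, Stokes' formula reads
\begin{equation}\label{eq:Stokes}
 \int_{v^l}\omega-\int_{v^{l-1}}\omega
 =3\iint\bigl[\Sigma,[v_lf_l,\dot v^{l-1}]\bigr]\dd r\dd t
 +\int_0^1\bigl[\Sigma,[\Sigma,v_lf_l]\bigr](r,1)\dd r .
\end{equation}
Both $|\Sigma|_\pi$ and $|v_lf_l|_\pi$ are at most $|v|_\pi$. By
\eqref{eq:small} and \eqref{eq:Jacobi}, $\Sigma$ and $[\Sigma,v_lf_l]$ are
admissible. The ordering of the basis gives
$|\dot v^{l-1}|_\pi\le R|f_l|_\pi$, and hence
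\[
 \bigl|[v_lf_l,\dot v^{l-1}]\bigr|_\pi\le CR\,|v_l|\,|f_l|_\pi\le C\eps .
\]
Each integrand in \eqref{eq:Stokes} is thus the bracket of an admissible
element of $V_1$ with an admissible element of $V_2$.

Sum over $l$ and use \eqref{eq:z}. After enlarging $C$, the point $z(1)$ lies
in the convex hull of the compact set of such brackets. As $\dim V_3+1\le n$,
Carath\'eodory's theorem gives $z(1)=\sum_{m=1}^n[a_m,b_m]$ with $a_m$ and
$b_m$ admissible. Together with \eqref{eq:small}, this proves \eqref{eq:model}
for every point within distance $\eps$ of $\gamma(1)$.
\end{proof}

\subsection{The volume estimate}

\begin{lemma}[Volume of the envelope]\label{lem:volume}
For every $L$ there is $C$ such that $|\mathcal E_L(\beta,\eps)|\le C\eps^3$
whenever $\|\beta\|\le L$ and $0<\eps\le1$.
\end{lemma}

\begin{proof}
\textbf{Step 1 (Normalization).}
The conditions \eqref{eq:model} force $|\pi|\ge L^{-2}$. We distinguish
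finitely many cases, according to the largest coordinate of $\pi$ and the
largest matrix entry of $\pi\beta$. After relabeling coordinates, rescaling
$\pi$ and enlarging $L$, it suffices to bound the measure of the set
$\mathcal E$ of points for which \eqref{eq:model} holds with
\[
 \pi=(1,\pi_1,\dots,\pi_r),\qquad T:=\pi\beta(X,Y),\qquad|T|\ge1/L .
\]
Here $X\in V_1$ and $Y\in V_2$ are fixed basis vectors, and
$z=(z_0,z_1,\dots,z_r)$.

All these conditions are semialgebraic in all the variables, including $\beta$
and $\eps$. We may therefore choose $\pi,z',a_m,b_m$ as semialgebraic functions
of $(\beta,\eps,v,y,z)$. Now fix $(\beta,\eps)$, and let $U\subset\mathcal E$
be an open set of full measure on which these functions are $C^2$. All
differential forms below are forms on $U$, and Lemma~\ref{lem:area} will be
applied with $\tau=(\beta,\eps)$.

\medskip\noindent\textbf{Step 2 (Small functions and small forms).}
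Set
\[
 \phi=\pi\beta(v,Y),\qquad\chi=\pi\beta(X,y),\qquad
 \vartheta=\pi(dz)=dz_0+\sum_{j=1}^r\pi_j\dd z_j .
\]
Then $|\phi|,|\chi|\le L\eps$. Differentiating the first relation in
\eqref{eq:model} gives
\[
 \vartheta=\pi(dz')+\sum_m\pi\beta(da_m,b_m)+\sum_m\pi\beta(a_m,db_m).
\]
In the first term, the coefficients are bounded and the differentiated
functions are $O(\eps)$. In the others, the coefficients are $O(\eps)$ and the
differentiated functions are bounded. Thus, for a fixed finite list of
semialgebraic functions $f_\nu,g_\nu$,
\begin{equation}\label{eq:theta}
 \vartheta=\sum_\nu f_\nu\dd g_\nu,\qquad
 d\vartheta=\sum_\nu df_\nu\wedge dg_\nu,\qquad
 \sup_U|f_\nu|\cdot\sup_U|g_\nu|\le C\eps .
\end{equation}

\medskip\noindent\textbf{Step 3 (Three small factors).}
Let $v_0$ and $y_0$ be the coordinates along $X$ and $Y$. Let $\Xi$ be the
wedge product of the differentials of all the other coordinates of $v$ and $y$,
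and let $\zeta=dz_1\wedge\dots\wedge dz_r$. Denote by $P_j$ and $P'_j$ the
$j$th components of $\beta(v,Y)$ and $\beta(X,y)$; they are bounded. Modulo the
factors of $\Xi$,
\[
 d\phi-\sum_{j=1}^rP_j\dd\pi_j\equiv T\dd v_0,\qquad
 d\chi-\sum_{j=1}^rP'_j\dd\pi_j\equiv T\dd y_0 .
\]
Since $\vartheta\wedge\zeta=dz_0\wedge\zeta$, the Euclidean volume form equals
\begin{equation}\label{eq:vol}
 \pm T^{-2}\Bigl(d\phi-\sum_jP_j\dd\pi_j\Bigr)\wedge
 \Bigl(d\chi-\sum_jP'_j\dd\pi_j\Bigr)\wedge\vartheta\wedge\zeta\wedge\Xi .
\end{equation}
Let $\zeta_j$ be obtained from $\zeta$ by omitting $dz_j$, and let
$\zeta_{ij}$, $i\ne j$, be obtained by omitting $dz_i$ and $dz_j$. From
$d\vartheta=\sum_jd\pi_j\wedge dz_j$ we get
\[
 d\pi_j\wedge\zeta=\pm\,d\vartheta\wedge\zeta_j,\qquad
 d\pi_i\wedge d\pi_j\wedge\zeta=\pm\tfrac12\,d\vartheta\wedge d\vartheta\wedge\zeta_{ij}.
\]
Hence \eqref{eq:vol} is a combination, with bounded coefficients, of the wedge
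products of $\Xi$ with the forms
\[
 d\phi\wedge d\chi\wedge\vartheta\wedge\zeta,\quad
 d\phi\wedge d\vartheta\wedge\vartheta\wedge\zeta_j,\quad
 d\chi\wedge d\vartheta\wedge\vartheta\wedge\zeta_j,\quad
 d\vartheta\wedge d\vartheta\wedge\vartheta\wedge\zeta_{ij}.
\]
Each of them has three factors among $d\phi$, $d\chi$, $\vartheta$ and
$d\vartheta$. Its other factors are differentials of bounded coordinates.
Substituting \eqref{eq:theta}, we write the volume form as a sum of boundedly
many terms $f\dd g_1\wedge\dots\wedge dg_n$, where the $g_i$ belong to a fixed
finite list of semialgebraic functions and
\[
 \sup_U|f|\prod_{i=1}^n\sup_U|g_i|\le C\eps^3 .
\]
Lemma~\ref{lem:area} gives $|\mathcal E|=|U|\le C\eps^3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cubic}]
Combine Lemmas~\ref{lem:envelope} and~\ref{lem:volume}.
\end{proof}

\section{Structures of arbitrary step}\label{sec:any}

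\subsection{Jet groups}

Let $\mathcal P_m$ be the space of polynomial maps $\R^l\to\R^{l'}$ of degree
at most $m$, and let $\mathcal H_j\subset\mathcal P_m$ consist of those that
are homogeneous of degree $j$. The \emph{jet algebra} of order $m$ is
$\R^l\ltimes\mathcal P_m$, where both factors are abelian and
$[w,P]=\partial_wP$. It has step $m+1$, with layers
$V_1=\R^l\oplus\mathcal H_m$ and $V_j=\mathcal H_{m+1-j}$ for $j\ge2$. The case
$l=l'=1$ is the model filiform algebra.

\begin{proposition}[Tube estimate for jet groups]\label{prop:jets}
If all the algebras $\g_x$ are isomorphic, as graded algebras, to a fixed jet
algebra, then the tube condition holds with $\alpha=3$.
\end{proposition}

\begin{proof}
A graded isomorphism class is an orbit of an algebraic action of
$\prod_jGL(V_j)$ on the structure constants, hence an embedded submanifold. The
isomorphisms can therefore be chosen locally bounded in $x$, with locally
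bounded inverses. This changes $R$ and $\eps$ by bounded factors, so we may
work in the jet algebra itself. By Theorem~\ref{thm:cubic}, we may assume that
$m\ge2$. We also take $\eps\le1/2$.

Write a curve of defect at most $\eps$ as $\gamma=\exp(P(t))\exp(w(t))$, and
put $\rho=\max_t|w(t)|\le R$. On $\mathcal P_m$, the map $\Ad_{\gamma(t)}$ is
the translation of the argument by $w(t)$. Let $p$ realize the defect. Since
$\|p|_{V_1}\|\le\eps$, we have $\|p|_{\mathcal P_{m-1}}\|\ge1/2$. For unit
vectors $\zeta\in\R^l$ and $e\in\R^{l'}$, test the defect on
$\langle\zeta,\cdot\rangle^{m-1}e\in V_2$. We find that the polynomial
\[
 \tau\longmapsto\sum_{j=0}^{m-1}\binom{m-1}j\,
 p\bigl(\langle\zeta,\cdot\rangle^je\bigr)\,\tau^{m-1-j}
\]
is bounded by $C\eps$ on the range of $\langle\zeta,w(t)\rangle$.

Suppose that $\rho>0$, and let $|w(t_*)|=\rho$. If $\zeta$ makes an angle at
most $60^\circ$ with $w(t_*)$, this range contains $[0,\rho/2]$. All the
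coefficients of the polynomial are then at most $C\eps\rho^{1-m}$. The
corresponding maps $\langle\zeta,\cdot\rangle^je$ span $\mathcal P_{m-1}$, with
bounds independent of $w(t_*)$ by rotation invariance. Therefore
$1/2\le C\eps\rho^{1-m}$, that is,
\[
 \rho\le C\rho_\eps,\qquad\rho_\eps:=\eps^{1/(m-1)}.
\]

If $u_{\mathcal H}$ is the $\mathcal H_m$-component of the control, then
$\dot P(t)=u_{\mathcal H}(t)(\cdot+w(t))$. The $\mathcal H_{m-i}$-component of
$P(1)$ is thus $O(\rho_\eps^i)$. The coordinates $(P,w)$ are bi-Lipschitz
equivalent to exponential coordinates on bounded sets. In them, $\G_x(R,\eps)$
lies in a bounded box whose sides are $O(\rho_\eps)$ along $\R^l$,
$O(\rho_\eps^i)$ along $\mathcal H_{m-i}$ for $1\le i\le m-1$, and $O(\eps)$
along $\mathcal H_0$. Its volume is at most $C\eps^{\alpha}$ with
\[
 \alpha=\frac1{m-1}+\frac m2+1\ge3 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~B\,\textup{(i)}]
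The first assertion follows from Proposition~\ref{prop:jets} and
Theorem~\ref{thm:criterion}. If $n\le5$ and $s\ge4$, the growth vector is
$(2,3,4,5)$. Choose a basis $X,Y$ of $V_1$ such that $Y$ commutes with
$Z=[X,Y]$. Then $[X,Z]$ spans $V_3$, and $[Y,[X,Z]]=0$ by the Jacobi identity.
So $\g_x$ is the model filiform algebra of dimension five.
\end{proof}

\subsection{Arbitrary metrics on Carnot distributions}

When the distribution is that of a Carnot group, rescaling changes the cost and
leaves the endpoint map fixed. No multiplier is needed, and Danskin's argument
\cite{Danskin} applies.

\begin{proof}[Proof of Theorem~B\,\textup{(ii)}]
The question is local, so let $M$ be an open subset of a Carnot group $G$. We
use a graded left-invariant frame, for which $\Phi_x(z)=x\exp z$, and regard
$g_q$ as a quadratic form on $V_1$. This frame need not be orthonormal, but
\eqref{eq:scaling} and \eqref{eq:Taylor} do not require that.

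Let $\gamma_u$ be the curve in $G$ from the identity with control $u$. For
bounded $\xi$ and small $h\ge0$, the number $d_{x,h}(\xi)^2$ is the minimum of
\[
 \int_0^1g_{x\,\delta_h\gamma_u(t)}(u(t))\dd t
 =\mathcal C_0(u)+h\,\mathcal C_1(u)+O(h^2)
\]
over the controls in a fixed ball of $L^2$ that satisfy $\gamma_u(1)=\xi$. Here
\[
 \mathcal C_0(u)=\int_0^1g_x(u)\dd t,\qquad
 \mathcal C_1(u)=\sum_{i\le k}\int_0^1\gamma_{u,i}(t)\,(X_ig)_x(u(t))\dd t ,
\]
and the remainder is uniform in $u$ and locally uniform in $x$. In particular,
$|d_{x,h}^2-d_{x,0}^2|\le Ch$, locally uniformly in $(x,\xi)$.

Let $m_1$ be the infimum of $\mathcal C_1$ over the minimizers for $h=0$. Using
these minimizers as competitors gives
\[
 \limsup_{h\downarrow0}h^{-1}\bigl(d_{x,h}(\xi)^2-d_{x,0}(\xi)^2\bigr)\le m_1 .
\]
If $u_h$ is a minimizer for $h$, the same quotient is at least
$\mathcal C_1(u_h)-Ch$. As $h\downarrow0$, the controls $u_h$ form a minimizing
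family for $\mathcal C_0$. Their weak limit points are minimizers, and the
convergence is strong because the norms $\mathcal C_0^{1/2}$ converge. Since
$\mathcal C_1$ is strongly continuous, the quotient tends to $m_1$.

Thus $h\mapsto d_{x,h}(\theta)$ has a right derivative at $0$ for every
$\theta\in S$, and its difference quotients at $0$ are bounded, locally
uniformly in $x$. Step~2 of the proof of Proposition~\ref{prop:moments} applies
with $x_j=x$. It shows that $h^{-1}(I_\psi(x,h)-I_\psi(x,0))$ converges for
every $x$ and is locally bounded. By \eqref{eq:Taylor} and the symmetry of
$\widehat B_x$, the same holds for $A_hf$. Dominated convergence gives the
convergence in $L^p_{\rm loc}$.
\end{proof}

\section{Further directions}

\subsection{Beyond step three}

Nothing in Section~\ref{sec:general} depends on the step. The restriction comes
from Lemma~\ref{lem:envelope}, where the Goh condition is linear in the
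horizontal position of the curve. In higher step it is a polynomial constraint
that can also involve the higher layers, and we do not know whether the tube
condition always holds.

A positive answer would imply the minimizing Sard conjecture for Carnot groups,
which to our knowledge is open. Indeed, strictly abnormal minimizers satisfy
the Goh condition, and the other abnormal minimizers end at critical values of
$\Exp$. Our proof uses the tube condition only for minimizers of the penalized
problems, so a weaker estimate may be enough.

\subsection{Rates and higher regularity}

The use of Vitali's theorem gives no rate in \eqref{eq:limit}. A rate would
require quantitative control near conjugate points, in addition to the control
near Goh curves obtained here. The optimal regularity of $\widehat V$ in step
at most three is also left undetermined. It is at least $C^1$ by Theorem~A, and
it need not be $C^5$ \cite{ABB12}.

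\appendix
\section{A square-root Goh estimate}

We keep the notation of Section~\ref{sec:general}.

\begin{lemma}[Square-root Goh estimate]\label{lem:Goh}
Let $\lambda\in\Theta$ and $\|u\|<R$, and suppose that $(u,\bar p)$ satisfies
\eqref{eq:variations}. Let $\gamma$ be the trajectory of $u$, and let $p$ be the
adjoint covector with $p(1)=\bar p$. Then
\[
 \bigl|p(t)[X_i^\lambda,X_j^\lambda](\gamma(t))\bigr|\le C(1+|\bar p|)^{1/2}
 \qquad(0\le t\le1,\ 1\le i,j\le k),
\]
where $C$ is independent of $\lambda$, $u$ and $\bar p$.
\end{lemma}

\begin{proof}
Recall that the first relation in \eqref{eq:variations} gives $|u(t)|<R$. Let
$P_t$ be the flow of $\sum_iu_i(t)X_i^\lambda$ from time $0$ to time $t$. Near
the origin, put $Y_a^t=(P_t^{-1})_*X_a^\lambda$ for $a\le k$, and set
\[
 H_{ab}(t',t)=p(0)[Y_a^{t'},Y_b^t](0).
\]
The classical formula for the Hessian of the endpoint map
\cite[Chapter~20]{AS} states that, for $v\in\ker D_uE_\lambda$,
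\begin{equation}\label{eq:Hessian}
 \bar p\,D_u^2E_\lambda(v,v)
 =\iint_{t'<t}\sum_{a,b}H_{ab}(t',t)\,v_a(t')v_b(t)\dd t'\dd t .
\end{equation}
Since $u$ is bounded, $t\mapsto Y_a^t$ is uniformly Lipschitz in the $C^1$ norm
near the origin. Hence $H_{ab}$ is $C|\bar p|$-Lipschitz. On the diagonal,
$H_{ab}(t,t)=p(t)[X_a^\lambda,X_b^\lambda](\gamma(t))$.

Fix $i\neq j$ and $t_*\in[0,1]$, and put $H_*=H_{ij}(t_*,t_*)$. Let
$\iota\in\{\pm1\}$ satisfy $\iota H_*=|H_*|$. For $0<\tau\le1$, choose an
interval $[t_0,t_0+\tau]\subset[0,1]$ containing $t_*$. On this interval,
define
\[
 v_i(t)=\sum_{m=1}^{n+1}c_m\cos\frac{2\pi m(t-t_0)}\tau,\qquad
 v_j(t)=\iota\sum_{m=1}^{n+1}c_m\sin\frac{2\pi m(t-t_0)}\tau .
\]
Set $v=0$ outside the interval, and set the other components of $v$ to zero.
The kernel of $D_uE_\lambda$ has codimension at most $n$, so it contains such a
$v$ with $\sum c_m^2=1$. Direct integration gives $\|v\|^2=\tau$ and
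\[
 \iint_{t'<t}\bigl(v_i(t')v_j(t)-v_j(t')v_i(t)\bigr)\dd t'\dd t
 =\iota\,\tau^2\sum_{m=1}^{n+1}\frac{c_m^2}{2\pi m}.
\]
Replacing $H_{ab}(t',t)$ by the antisymmetric matrix $H_{ab}(t_*,t_*)$ changes
\eqref{eq:Hessian} by at most
$C|\bar p|\tau\|v\|_{L^1}^2\le C|\bar p|\tau^3$. The second relation in
\eqref{eq:variations} therefore yields
\[
 \frac{|H_*|\tau^2}{2\pi(n+1)}\le\tau+C|\bar p|\tau^3 .
\]
The choice $\tau=(1+|\bar p|)^{-1/2}$ proves the lemma.
\end{proof}

\end{document}
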